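# The Ungarian Markov chain on the Tamari lattice takes linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the absorption time of the Ungarian Markov chain on the $n$-th Tamari lattice has mean $\Theta(n)$ and variance $\Theta(n^2)$. The best previous lower bound on the mean was $n\exp(-O((\log\log n)^4))$. We also strengthen the spine theorem of Defant and Li to a stochastic domination for all extremal lattices, and we determine which type A Cambrian lattices have linear absorption time.

## 1. Introduction

Fix $p\in(0,1)$ and put $q=1-p$. The letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line.

Let $L$ be a finite lattice. From a state $x$, the *Ungarian Markov chain* selects each lower cover of $x$ independently with probability $p$, and moves to the meet of $x$ with the selected covers. Let $T_L(x)$ be the time it takes to reach $\hat0$ from $x$. Put $T_L=T_L(\hat1)$ and $\mathcal E(L)=\mathbb E\,T_L$. The *spine* of $L$ is the union of its chains of maximum length.

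### Previous results

Defant and Li [DL] introduced the chain and proved that $\mathcal E(L)\le\mathcal E(\operatorname{spine}L)$ for trim lattices. They deduced an $O(n)$ bound for Cambrian lattices of types $A_n,B_n,D_n$, and obtained a better constant for the Tamari lattice $\mathrm{Tam}_n$. They asked for lower bounds on $\mathcal E(\mathrm{Tam}_n)$, for information on the variance, and for better bounds for bipartite Cambrian lattices.

Shen [S] improved their $O(n\log n)$ bound for the weak order on $S_n$ to $O(n)$, which settles the order of growth in that case. He also proved
$$\mathcal E(\mathrm{Tam}_n)\ge cn\exp\big(-C(\log\log n)^4\big).$$
To my knowledge these are the best previous results. They leave the order of growth of $\mathcal E(\mathrm{Tam}_n)$ open.

### New results

**Theorem 1.** For all $n\ge2$ and $\tau\ge1$,
$$\mathbb P(T_{\mathrm{Tam}_n}\le\tau)\le Ce^{-cn/\tau}.$$
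Moreover, $\mathcal E(\mathrm{Tam}_n)=\Theta(n)$ and $\operatorname{Var}T_{\mathrm{Tam}_n}=\Theta(n^2)$.

A lattice is *extremal* if its length equals both its number of join-irreducibles and its number of meet-irreducibles. Every trim lattice is extremal.

**Theorem 2.** Let $L$ be extremal. For every $x\in L$, the time $T_L(x)$ is stochastically dominated by $T_{\operatorname{spine}L}$. Moreover, $\mathcal E(L)<\mathcal E(\operatorname{spine}L)$ unless $L$ is distributive.

**Theorem 3.** Let $\gamma$ be a Coxeter element of type $A_n$, $B_n$ or $D_n$, with $n\ge2$. Let $u$ be the number of edges in a longest directed path of the corresponding oriented Coxeter graph. Then
$$\mathcal E(\mathrm{Camb}_\gamma)\le Cu\log(2n/u).$$
In type $A_n$ we also have $\mathcal E(\mathrm{Camb}_\gamma)\ge cu$.

Thus bipartite Cambrian lattices of these types, for which $u=1$, are absorbed in expected time $O(\log n)$. In type A, the linear bound of [DL] has the right order exactly when $u$ has order $n$.

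### Outline of the proof of Theorem 1

The chain acts on a plane forest, in which each vertex cuts off its last child with probability $p$ per step. A long-lived child of a vertex $\beta$ supplies $\beta$ with new children, so it acts as a *guard*. About $\log\log t$ guards protect $\beta$ until time $t$ (Section 3).

The difficulty is to obtain this many guards while losing only a constant factor in size. We do so by showing that guards reproduce faster than they are used up (Section 5).

First ring times were used in [DL]. The forest model and random walk estimates were applied to this chain in [S].

## 2. Forests and clocks

We use the bracket vector model [HT]. An element of $\mathrm{Tam}_n$ is a map $s:[n]\to[n+1]$ with $s(v)>v$, such that $v<w<s(v)$ implies $s(w)\le s(v)$. The order and the meet are componentwise.

Call $s(v)$ the *pointer* of $v$. We view $s$ as a plane forest in which the descendants of $v$ are the vertices of $(v,s(v))$. Thus $v$ is a leaf when $s(v)=v+1$. There is one lower cover for each non-leaf $v$, obtained by replacing $s(v)$ with the last child of $v$.

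Give each vertex an independent *clock*, which rings at each time $1,2,\dots$ independently with probability $p$. If $v$ rings at time $t$ and is not a leaf at time $t-1$, set
$$s_t(v)=\min\{w>v:s_{t-1}(w)=s_{t-1}(v)\}.\tag{1}$$
All other pointers stay fixed. This is the Ungarian chain.

Write $\infty$ for the initial pointer value $n+1$. The vertex $n$ never moves, and we call it the *wall*. The *level* $F(v)$ is the first ring time of $v$. The wall has level $\infty$.

We can run (1) on any finite sequence $B$ of clocks followed by a wall. Let $D(B)$ be the first time at which all vertices of $B$ are leaves. Two facts follow from (1) by induction on time.

**(F1)** At time $F(v)$, the pointer of $v$ jumps from $\infty$ to the first $w>v$ with $F(w)\ge F(v)$. We call $w$ the *target* of $v$. Each later ring decreases the pointer, until $v$ is a leaf.

**(F2)** Call $[y,x)$ *closed* if $F(v)\le F(x)$ for all $v\in[y,x)$. The pointers of a closed interval evolve exactly as if $x$ were a wall.

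A *record of $x$* is a vertex $v<x$ whose target is at least $x$. The records of $x$ have distinct levels.

An *$\ell$-block* is obtained by sampling independent clocks until one has level at least $\ell$, and discarding that last clock. The discarded clock is independent of the block. Put $N_\ell=q^{1-\ell}$.

**(F3)** An $\ell$-block $B$ satisfies $\mathbb P(|B|\ge k)=(1-1/N_\ell)^k$, and its law is invariant under reversal. Given that $|B|\ge k$ and given its first $k$ clocks, the rest is again an $\ell$-block. Also $\mathbb E D(B)\le CN_\ell^2$.

For the last bound, note that each vertex is a leaf after $|B|$ rings. Hence $\mathbb E D(B)\le\mathbb E\big[|B|(\ell+|B|/p)\big]$.

Let $\mathcal G_t$ be generated by the whole sequence of levels and by all rings up to time $t$. Given $\mathcal G_t$, the future rings of the vertices of level at most $t$ are independent Bernoulli($p$) variables.

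## 3. Guards

Fix a vertex $\beta$. The words *root*, *tree* and *depth* will refer to the forest on the vertices to the right of $\beta$. Roots remain roots, and depths never increase. The children of $\beta$ are the roots smaller than $s(\beta)$.

Let $\operatorname{gap}_t(w)$ be the number of children of $\beta$ at time $t$ that are larger than $w$. It is nonincreasing in $w$.

From time $F(\beta)$ on, every descendant $w$ of $\beta$ has depth less than $F(\beta)$. Indeed, its ancestors in this forest are records of $w$ of level less than $F(\beta)$.

**Lemma 4.** Let $t\ge F(\beta)$ and let $g$ exceed a suitable constant. Let $V$ be a $\mathcal G_t$-measurable set of descendants of $\beta$ at time $t$, each of depth at most $g/4$. Given $\mathcal G_t$, the following holds with probability at least $1-|V|e^{-cg^{2/3}}$, simultaneously for all $k$, all $w_1>\dots>w_k$ in $V$, and all times $\theta$.

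Suppose that

- the $w_i$ lie in distinct trees at time $t$, and $\operatorname{gap}_t(w_1)\ge g$;
- $t<\theta\le t+g^{(4/3)^k}$;
- no $w_i$ is a leaf at time $\theta-1$.

Then $\operatorname{gap}_\theta(w_k)\ge\sqrt{\theta-t}$.

*Proof.* Put $g_i=g^{(4/3)^{i-1}}$. Divide the time after $t$ into rounds, where round $i\geq1$ has length $\Delta_i=\lceil g_{i+1}/p\rceil$.

For each $w\in V$, count the rings of the current root of the tree containing $w$. Also count the rings of $\beta$. Each of these counts has independent Bernoulli($p$) increments. By Hoeffding's maximal inequality, outside an event of probability
$$2(|V|+1)\sum_i e^{-g_i^2/(32\Delta_i)}\le|V|e^{-cg^{2/3}},$$
every count over every initial part of round $i$ is within $g_i/8$ of its mean, for every $i$. Assume this holds.

Consider one step at which $w$ is a non-leaf with positive gap. The root $r$ of its tree is then a non-leaf child of $\beta$ and is not the last child. A ring of $\beta$ removes one child. A ring of $r$ turns the last child of $r$ into a child of $\beta$, whether or not $\beta$ also rings. Either this new child is larger than $w$, or the depth of $w$ drops. The latter happens at most $g/4$ times.

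Suppose that $\operatorname{gap}(w_i)\ge g_i$ at the start of round $i$. By induction over the steps of that round, up to time $\theta$,
$$\operatorname{gap}(w_i)\ge g_i-2(g_i/8)-g/4\ge g_i/2.$$
If $i<k$ and the round ends before $\theta$, the trees of both $w_i$ and $w_{i+1}$ contribute to the gap of $w_{i+1}$. At the end of the round this gap is therefore at least
$$g_i+2(p\Delta_i-g_i/8)-g/4-(p\Delta_i+g_i/8)\ge p\Delta_i\ge g_{i+1}.$$
So the argument continues into round $i+1$.

The time $\theta$ lies in some round $i\le k$, and then $\theta-t\le Cg_i^{4/3}$. For large $g$ we conclude that $\operatorname{gap}_\theta(w_k)\ge g_i/2\ge\sqrt{\theta-t}$. ∎

Because the conclusion is simultaneous, the guards $w_i$ may be chosen from $V$ using future information.

## 4. Polynomial lifetimes

**Lemma 5.** There is $c_1>0$ such that the following holds for large $\ell$. A vertex $\beta$ of level $\ell$, followed by an $\ell$-block $B$ and a wall, is a non-leaf at time $\lfloor e^{c_1\ell}\rfloor$ with probability at least $1-e^{-c_1\ell}$.

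*Proof.* Put $m=\lfloor\ell/6\rfloor$, and let $y_j$ be the first vertex after $\beta$ of level at least $j$. Then $B$ splits into the $m$-block $B_0=(\beta,y_m)$ and the segments $S_j=[y_j,y_{j+1})$ for $m\le j<\ell$. These pieces are closed, and they are independent by memorylessness. With probability $p$, the segment $S_j$ is a vertex of level $j$ followed by a $(j+1)$-block. Otherwise it is empty.

Let $\theta\geq0$ be the least integer with $\mathbb P(D(B_0)>\theta)\le q^m$. Then $\mathbb P(D(B_0)\ge\theta)\ge q^m$, and $\theta\le e^{C\ell}$ by (F3).

*If $2m\le j<3m$, then $\mathbb P(D(S_j)\ge\theta)\ge p/2$.* To see this, suppose $S_j$ is nonempty. Read the clocks after $y_j$ as successive $m$-blocks, each followed by its terminating clock. Each block is closed and has $D\ge\theta$ with probability at least $q^m$. Independently, each terminating clock ends $S_j$ with probability $q^{j+1-m}\le q^m$. So a block with $D\ge\theta$ comes first with probability at least $1/2$.

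*If $3m\le j<4m$, then with probability at least $p/2$ the segment $S_j$ has at least $pm$ roots at time $\ell$.* Indeed, after time $j$, each ring of the leftmost non-leaf of $S_j$ creates a root. Given the levels, the number of roots at time $\ell$ therefore stochastically dominates $\min(|S_j|,\mathrm{Bin}(2m,p))$.

Consequently, with probability at least $1-e^{-c\ell}$, there are at least $pm/4$ segments of each of these two kinds, and
$$D(B_0)\le\theta,\qquad |B_0|\ge q^{-m/2},\qquad |B|\le q^{-2\ell}.$$
At time $\ell$ the pointer of $\beta$ is the wall. So every vertex of $B$ to the left of $y_{3m}$ has gap at least $g=p^2m^2/4$. All depths are less than $\ell\le g/4$.

If $\theta>\ell$, apply Lemma 4 with $t=\ell$ and $V=B$. Its failure probability is at most $q^{-2\ell}e^{-c\ell^{4/3}}$. In each segment of the first kind, choose a guard that is a non-leaf at time $\theta-1$. There are $k\ge pm/4$ guards, so $g^{(4/3)^k}\ge\theta$. Hence the pointer of $\beta$ is still to the right of $B_0$ at time $\theta$.

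In either case, all vertices of $B_0$ are children of $\beta$ at time $\max(\theta,\ell)$. Since $\beta$ loses at most one child per step, it is a non-leaf at time $|B_0|\ge q^{-m/2}$. ∎

## 5. Linear lifetimes

**Proposition 6.** There is $a>0$ such that the following holds for large $\ell$. A vertex $\beta$ of level $\ell$, followed by an $\ell$-block and a wall, is a non-leaf at time $\lceil aN_\ell\rceil$ with probability at least $a$.

### 5.1 Set-up

For large $h$, let $\theta$ be an integer median of $D(B)$ for an $h$-block $B$, and put $\sigma=\lfloor e^{c_1h/2}\rfloor$. Since $\theta\le CN_h^2$, there is an integer $k=k(p)$ such that, for all large $h$,
$$(\sigma^{1/3})^{(4/3)^k}\ge\theta.\tag{2}$$
Let $t_0$ be a large integer, to be fixed at the end. Put $h=\ell-t_0$ and $K=k+24+t_0$.

With probability $p^Kq^{t_0}$, the configuration has the form
$$\beta,\ B_0,\ x_1,\ B_1,\ \dots,\ x_K,\ B_K,\ \text{wall},\tag{3}$$
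where each $x_i$ has level exactly $h$ and all levels in the $B_i$ are less than $h$. **We condition on this event.** The $B_i$ are then independent $h$-blocks, and the $x_i$ are roots from time $h$ on. In the rest of this section, "vertex" excludes $\beta$ and the wall.

Put $t_{j+1}=t_j^9$, and let $j_*$ be the largest index with $t_{j_*+1}\le h^{1/4}$. Put $H=\lfloor\sqrt h\rfloor$, so that $t_{j_*+1}^2\le H$. Call a vertex *high* if its level is at least $h-H$.

We take union bounds over vertices $x$ using
$$\mathbb E\,\#\{x:F(x)\ge h-r\}\le(K+1)q^{-r}.\tag{4}$$
Enumerate the vertices of a block from its right end. By (F3), the part of the block to the left of a given vertex $x$ is then an $h$-block independent of $F(x)$. The same holds to the right of $x$ if we enumerate from the left. For $x=x_i$, these parts are $B_{i-1}$ and $B_i$.

The following two events have probability $1-o(1)$ as $h\to\infty$ with $t_0$ fixed.

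**(E1)** Every high vertex is a non-leaf at time $\sigma$.

This follows from Lemma 5, (F2) and (4).

**(E2)** Every high $x$ is immediately preceded by $H$ vertices of level at most $h/2$. At time $h-H$ these vertices are leaves, and every $v<x-H$ with target in $(x-H,x)$ has pointer at most $x-H$.

For a given $x$, the first assertion fails with probability at most $Hq^{\lfloor h/2\rfloor}$. If it holds, the other assertions concern at most $H+Hh$ vertices, all of level at most $h/2$. It suffices that each of them rings more than $H$ times during $(h/2,h-H]$. This fails with probability at most $e^{-ch}$. Now apply (4).

The event (E2) belongs to $\mathcal G_{h-H}$. We work on it from now on.

### 5.2 Walkers

Let $x$ be high, and consider times at least $h-H$. A *walker at $x$* is a vertex $v<x-H$ with $s(v)\in(x-H,x]$. Its *position* is $x-s(v)$. By (E2), walkers are records of $x$. By nesting, larger walkers have weakly larger positions.

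Every position that we follow will be at most $4h^{1/4}<H-1$. Let $v_1<\dots<v_r$ be the walkers at such a position. Since $[x-H,x)$ consists of leaves, rule (1) says:

- if $v_r$ rings, it advances by one;
- if $v_i$ rings and $i<r$, its pointer becomes $v_{i+1}$, and it ceases to be a walker at $x$.

A *tracer* is a marker started at an occupied position. Its *carrier* is the largest walker at its current position, and the tracer advances by one whenever the carrier rings. Thus a tracer always sits at an occupied position, its carrier never decreases, and its increments are independent Bernoulli($p$) variables.

The *rear* of $x$ is its smallest walker. We call $x$ *exposed* if its rear exists and is a root.

**Lemma 7.** Suppose a high vertex $x$ is exposed at some time at least $h$, with its rear at position $0$. Then the following hold up to time $h+t_{j_*}$.

1. The vertex $x$ stays exposed and acquires no new walkers.
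2. If the rear does not ring, it and its position are unchanged. If it rings, then either it advances by one, or it is replaced by a larger walker and the rear position increases by $0$ or $1$.
3. When a high vertex $y$ becomes the new rear of $x$, the vertex $y$ is itself exposed, with its own rear at position $0$.

*Proof.* Let $v_1$ be the rear, and suppose it is a root. Vertices to its left have pointers at most $v_1$. Vertices in $(v_1,x-H)$ have pointers at most $s(v_1)\le x$. So no new walker can appear.

Suppose $v_1$ rings. If it is alone at its position, it advances. Otherwise let $v_1<\dots<v_r$ be the walkers there, and let $i\ge2$ be least such that $v_i$ does not ring or $i=r$. After the step,
$$s(v_1)=v_2,\quad\dots,\quad s(v_{i-1})=v_i.$$
The pointer of a root is a root, so $v_2,\dots,v_i$ are roots. The new rear is $v_i$. This proves parts 1 and 2.

Suppose $v_i$ is high. Since $v_{i-1}$ was a non-leaf before the step, (E2) gives $v_{i-1}<v_i-H$. Thus $v_{i-1}$ is a walker at $v_i$, at position $0$. Being a root, it is the rear of $v_i$. ∎

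For $1\le i\le20$, put $d_{j,i}=t_j^{3+i/20}$. We need one more event.

**(E3)** For every $j\le j_*$ and every $x$ with $F(x)\ge h-t_j^2$:

- **(a)** at time $h+t_j$, for each $i\le20$, some walker at $x$ has position in $[pd_{j,i}/2,\,3d_{j,i}]$;
- **(b)** every record of $x$ of level $h-r$, with $r\ge t_j^3$, rings at least $pr/2$ times during $(h-r,h]$.

To estimate its probability, read leftwards from $x$. By memorylessness, each level below $h$ is the level of a record of $x$ independently with probability $p$. So, except with probability $e^{-ct_j^3}$, there is a record with level in $[h-2d_{j,i},h-d_{j,i}]$. Its target is $x$. Start a tracer at position $0$ at its first ring time. At time $h+t_j$ the tracer has run for between $d_{j,i}$ and $3d_{j,i}$ steps, so a Chernoff bound gives (a).

A Chernoff bound also gives (b), since there is at most one record of each level. By (4), the probability that (E2) holds and (E3) fails is at most
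$$C(K+1)\sum_{j\ge0}q^{-t_j^2}e^{-ct_j^3}.\tag{5}$$
This tends to $0$ as $t_0\to\infty$.

Part (b) has the following consequence.

**(∗)** If $F(x)\ge h-t_j^2$, then every walker at $x$ that has position at most $t_{j+1}$ at some time at least $h$ has level at least $h-t_{j+1}^2$.

Indeed, a walker of lower level has target $x$. By time $h$ it has rung at least $pt_{j+1}^2/2>t_{j+1}$ further times, and each ring has decreased its pointer.

### 5.3 Reproduction

**Lemma 8.** Let $j<j_*$. Suppose that at time $h+t_j$ a vertex $x$ is exposed as in Lemma 7 and has walkers as in (E3)(a). Given $\mathcal G_{h+t_j}$, with probability at least $1-Ct_j^{-1/80}$ its rear is replaced at least $20$ times during $(h+t_j,h+t_{j+1}]$.

*Proof.* Write $t=t_j$, $d_i=d_{j,i}$ and $\lambda=t^{1/40}$. Measure time from $h+t$.

Let $Z$ be the rear position, so that $Z(0)\le t$. Let $\widetilde Z$ be $Z(0)$ plus the number of rings of the current rear, and let $R$ be the number of replacements so far. Lemma 7 gives
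$$\widetilde Z-R\le Z\le\widetilde Z.\tag{6}$$

Start a tracer $Y_i$ at an occupied position in $[pd_i/2,3d_i]$. Let $e_i>0$ be the first time at which its carrier is the rear. Carriers never decrease, so the rear is replaced at time $e_i$.

Until time $e_i$, the processes $Y_i$ and $\widetilde Z$ use different clocks. Hence $Y_i-\widetilde Z$ is a lazy symmetric random walk, whose steps are $\pm1$ with probability $pq$ each. It starts in $[pd_i/4,3d_i]$. Continue this walk independently after time $\min(e_i,t^9-t)$, and let $\tau_i$ and $\tau_i'$ be its hitting times of $0$ and $-20$.

Kolmogorov's inequality gives $\mathbb P(\tau_i\le d_i^2/\lambda)\le C/\lambda$. The reflection principle gives $\mathbb P(\tau_i'>d_i^2\lambda)\le C/\sqrt\lambda$. So with probability at least $1-Ct^{-1/80}$,
$$d_i^2/\lambda<\tau_i\le\tau_i'\le d_i^2\lambda\qquad(1\le i\le20).$$
The twenty intervals $(d_i^2/\lambda,d_i^2\lambda]$ are disjoint, and they end before $t^9-t$.

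Suppose that on this event there were fewer than $20$ replacements. Since $Y_i\ge Z$, (6) gives $Y_i-\widetilde Z>-20$ throughout, so $e_i<\tau_i'$. At time $e_i$ we have $Y_i=Z\le\widetilde Z$, so $e_i\ge\tau_i$. The $e_i$ are therefore twenty distinct replacement times, a contradiction. ∎

### 5.4 Proof of Proposition 6

**Step 1: the guards multiply.** For $0\le j\le j_*$, we construct a $\mathcal G_{h+t_j}$-measurable set $X_j$ of $24\cdot10^j$ vertices to the right of $x_{k+1}$. We require that, at time $h+t_j$, every $x\in X_j$

- has level at least $h-t_j^2$;
- is exposed as in Lemma 7;
- has a rear of gap at least $t_j^{1/3}$.

The construction stops if it ever fails. By (E2), the intervals $(x-H,x]$ for high $x$ are disjoint. So the rears of the members of $X_j$ are distinct roots.

Take $X_0=\{x_{k+2},\dots,x_{k+25}\}$. At time $h$, the vertex $x_{i+1}$ is exposed, with rear $x_i$ at position $0$. At time $h+t_0$ the pointer of $\beta$ is the wall, and its $t_0$ children $x_{k+25},\dots,x_K$ supply the required gap.

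Given $X_j$ with $j<j_*$, use its twelve rightmost rears as guards. They are high by (∗), so by (E1) they are non-leaves until time $\sigma$. Apply Lemma 4 with $g=t_j^{1/3}$ and with $V$ the set of these guards. Since $(4/3)^{12}>27$, the leftmost guard has gap at least
$$\sqrt{t_{j+1}-t_j}\ge t_{j+1}^{1/3}$$
at time $h+t_{j+1}$.

At least $12\cdot10^j$ members of $X_j$ remain. Apply Lemma 8 to each of them, and take its first twenty new rears. By (∗), these have level at least $h-t_{j+1}^2$. By Lemma 7, they are themselves exposed at time $h+t_{j+1}$.

At time $h+t_j$, each of these new vertices lay in the tree of the corresponding old rear. So they are all distinct, and they lie to the right of $x_{k+1}$ and to the left of all twelve guards. Their own rears lie further left, and therefore have the required gap. Choose $24\cdot10^{j+1}$ of them by a fixed rule to form $X_{j+1}$.

Lemmas 4 and 8 are applied conditionally on $\mathcal G_{h+t_j}$ only. We do not condition on (E1) or (E3). The probability that (E1)–(E3) hold and the construction fails is thus at most
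$$C\sum_{j\ge0}\Big(e^{-ct_j^{2/9}}+10^jt_j^{-1/80}\Big).\tag{7}$$
This tends to $0$ as $t_0\to\infty$.

**Step 2: survival until $\sigma$.** We have $t_0^{9^{j_*+2}}>h^{1/4}$. Hence $|X_{j_*}|/\log h\to\infty$ as $h\to\infty$.

Use all the rears of $X_{j_*}$ as guards, with $g=t_{j_*}^{1/3}$. They are high by (∗), and
$$g^{(4/3)^{|X_{j_*}|}}\ge\sigma$$
for large $h$. By (E1) and Lemma 4, except with probability $o(1)$, the leftmost guard has gap at least $\sigma^{1/3}$ at time $\sigma$.

All these guards are at least $x_{k+1}$, since no vertex to the left of $x_{k+1}$ points beyond it. So every vertex of $B_0,\dots,B_k$ has gap at least $\sigma^{1/3}$ at time $\sigma$.

**Step 3: survival for a linear time.** Let $A$ be the event that
$$|B_0|\ge N_h/10,\qquad D(B_0)\le\theta,\qquad D(B_i)\ge\theta\quad(1\le i\le k).$$
The blocks are independent, $\theta$ is a median, and $\mathbb P(|B_0|<N_h/10)\le1/4$. Hence $\mathbb P(A)\ge2^{-k-2}$.

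If $\theta>\sigma$, apply Lemma 4 at time $\sigma$, with $g=\sigma^{1/3}$ and $V=B_1\cup\dots\cup B_k$. All depths are less than $\ell\le g/4$. The failure probability is $o(1)$, because $\mathbb E|V|\le kN_h$. On $A$, each of $B_1,\dots,B_k$ contains a non-leaf at time $\theta-1$. By (2), these $k$ guards keep the pointer of $\beta$ to the right of $B_0$ until time $\theta$.

In either case, on $A$ and outside the failure events, all vertices of $B_0$ are children of $\beta$ at time $\max(\theta,\sigma)$. Then $\beta$ is a non-leaf at time $|B_0|\ge N_h/10$.

Since $k$ does not depend on $t_0$, we can fix $t_0$ so that (5) and (7) sum to less than $2^{-k-4}$. For large $h$, the success probability given (3) is then at least $2^{-k-3}$. Finally, (3) has probability $p^Kq^{t_0}$ and $N_h=q^{t_0}N_\ell$. Both factors depend only on $p$, which proves the proposition. ∎

## 6. Proof of Theorem 1

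**Corollary 9.** Let $\tau\ge1$, and consider $m$ consecutive vertices with independent clocks. With probability at least $1-Ce^{-cm/\tau}$, there are vertices $y<x$ among them such that $[y,x)$ is closed and $D([y,x))>\tau$.

*Proof.* Choose $\ell$ large enough for Proposition 6, with $\tau\le aN_\ell\le C\tau$. Extend the sequence of clocks to the right, and let $z_1<z_2<\cdots$ be the vertices of level at least $\ell$.

The pieces $[z_i,z_{i+1})$ are independent. With probability at least $pa$, a piece has $F(z_i)=\ell$, which makes it closed, and has $D>\tau$. By a Chernoff bound, except with probability $e^{-m/(8N_\ell)}$, the first $\lfloor m/(2N_\ell)\rfloor$ pieces and their right endpoints lie among the first $m$ vertices. ∎

Write $T=T_{\mathrm{Tam}_n}$. Corollary 9 with $m=n-1$, together with (F2), gives the tail bound in Theorem 1. It follows that $\mathbb ET\ge cn$.

Each vertex is a leaf after $n$ rings, so $\mathbb P(T>t)\le ne^{-pt/8}$ for integers $t\ge2n/p$. Hence $\mathbb ET=O(n)$ and $\mathbb ET^2=O(n^2)$.

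Since $\mathbb ET\geq cn$, the lower bound on the variance will follow once we show that
$$\liminf_{n\to\infty}\mathbb P(T\le\varepsilon n)>0\qquad\text{for every }\varepsilon>0.\tag{8}$$
Fix an integer $r>5/(p\varepsilon)$, and split $[n-1]$ into $r$ nearly equal intervals. Choose $\ell$ with $n\le N_\ell<n/q$. With probability at least $(c/r)^r$, the maximum level in every interval is exactly $\ell$.

On this event, every vertex is within $2\lceil n/r\rceil$ of its target, and so is a leaf after that many rings. With probability $1-o(1)$, every clock rings at least $p\varepsilon n/2\ge2\lceil n/r\rceil$ times by time $\varepsilon n$. This proves (8) and Theorem 1. ∎

## 7. Proof of Theorem 2

We use Markowsky's indexing [M] and rederive the description of the spine from [TW]. The coupling is similar to Shen's comparison for $S_n$ [S].

Let $L$ have length $r$, and fix a chain of that length. Each upward step along it adds exactly one join-irreducible $j_i$ below the current element, and removes exactly one meet-irreducible $m_i$ from those above it. With this indexing, $j_i\not\le m_i$, and $j_i\le m_k$ for $i<k$.

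Draw an arrow $i\to k$ when $i\ne k$ and $j_i\not\le m_k$. Let $P$ be the poset on $[r]$ generated by the relations $k\prec i$ for $i\to k$. The map $X(x)=\{i:j_i\le x\}$ is an order embedding that sends meets to intersections. If $k$ is maximal in $X(x)$, then
$$X(x\wedge m_k)=X(x)\setminus\{k\},\qquad\text{so }x\text{ covers }x\wedge m_k.\tag{9}$$
Hence every order ideal of $P$ equals $X(x)$ for some $x$ in the spine.

Conversely, each downward step of a chain of length $r$ removes a single index. Suppose $X(x)$ is an ideal and $X(y)=X(x)\setminus\{k\}$. Choose $m_l\ge y$ with $m_l\not\ge j_k$. Then $l\preceq k$, so $l\in X(x)$. Also $l\notin X(y)$, so $l=k$. Thus no arrow leads from $X(y)$ to $k$, and $X(y)$ is an ideal. Therefore $X$ identifies the spine with the lattice $J(P)$ of order ideals.

Run the chain $x_t$ on $L$ from any state, and run the chain $I_t$ on $J(P)$ from $P$. We maintain the inclusion $X(x_t)\subseteq I_t$. If $k$ is maximal in $I_t$ and belongs to $X(x_t)$, use one coin both for deleting $k$ from $I_t$ and for selecting the cover $x_t\wedge m_k$. Use independent coins for all other covers. By (9), the inclusion is preserved. This proves the stochastic domination.

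Suppose $L$ is not distributive. Then $L$ differs from its spine, so some $x$ in the spine has a lower cover $y$ outside the spine. With positive probability, the two chains started at the top reach $x$ together, and then only the cover $y$ is selected.

Fix $i\in X(x)\setminus X(y)$. From then on, the coins for deleting $i$ are not shared. So with positive probability the chain on $L$ reaches $\hat0$ while $i$ still belongs to $I_t$. Hence $\mathcal E(L)<\mathcal E(\operatorname{spine}L)$. ∎

## 8. Proof of Theorem 3

We realize $\mathrm{Camb}_\gamma$ as the sublattice of $\gamma$-sortable elements of the weak order [R2]. Let $S$ be the set of simple reflections. For $U\subseteq S$, let $w_0(U)$ be the longest element of the parabolic subgroup $W_U$.

### The upper bound

Let $s$ be a source of the oriented Coxeter graph, that is, an initial letter of $\gamma$. By the definition of sortability, a sortable element either lies above $s$ or belongs to $W_{S\setminus\{s\}}$. So a sortable element strictly above $w_0(S\setminus\{s\})$ lies above all of $S$, and hence equals $\hat1$. Thus $w_0(S\setminus\{s\})$ is a lower cover of $\hat1$ in $\mathrm{Camb}_\gamma$.

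Let $U$ be the set of sources whose covers are selected in the first step. After that step, the chain lies in the product of the Cambrian lattices of the components of $S\setminus U$. It then runs as the Ungarian chain in each factor.

We use two facts from [DL].

- The time $T_{J(P)}$ has the law of the largest total weight of a chain of $P$, for independent geometric weights of mean $1/p$.
- A Cambrian lattice of classical type and rank $m$ is a lower interval of a trim lattice with spine $J(P)$, where $P$ has an order-preserving injection into a square grid of side $O(m)$ [DL, §6].

Apply Theorem 2 and take a union bound over the $e^{O(m)}$ maximal chains of the grid. From any state, a factor of rank $m$ then survives more than $Cm+z$ steps with probability at most $e^{-cz}$. If $M$ is the largest size of a component, it follows that
$$\mathcal E(\mathrm{Camb}_\gamma)\le C(\mathbb EM+\log n).$$

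Cover all but $O(u)$ vertices of the Coxeter graph by at most $n/u$ consecutive disjoint windows, each consisting of $2u+1$ vertices of degree two. Each window contains a source, since otherwise there would be a directed path with $u+1$ edges. So the windows meet $U$ independently, each with probability at least $p$.

The longest run of windows missing $U$ has expectation $O(\log(2n/u))$. Hence $\mathbb EM\le Cu\log(2n/u)$. Since also $\log n\le Cu\log(2n/u)$, the upper bound follows.

### The lower bound in type A

We recall Reading's description [R1, R2]. Each value $m\in\{2,\dots,n\}$ is *lower* or *upper*, according to the orientation of the edge $s_{m-1}s_m$. The lattice consists of the permutations of $[n+1]$ that avoid the following subsequences, where $v<m<z$:
$$z\,v\,m\quad(m\text{ lower}),\qquad\qquad m\,z\,v\quad(m\text{ upper}).$$
The projection $\pi$ onto this set repeatedly swaps adjacent entries $z\,v$ that have such a *witness* $m$. It is a lattice homomorphism. It maps the weak order lower covers of a sortable $w$ bijectively to its Cambrian lower covers.

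So a step of the chain reverses the runs formed by the selected descents and then applies $\pi$. Give each value a clock, and select a descent when its smaller entry rings.

Conjugation by the longest permutation exchanges lower and upper values. We may therefore assume that there is an interval $I$ of $u$ lower values. Let $[y,x)$ be closed, with $y,x\in I$, and let $\bar w$ be the subword of the current state $w$ on the values $[y,x]$.

The word $\bar w$ avoids $312$. It corresponds to the Tamari element in which $s(v)$ is the least larger value to the right of $v$ in $\bar w$, or $\infty$ if there is none. A descent with smaller entry $v$ corresponds to the move (1) at $v$.

We claim that $\bar w$ evolves by (1), with $x$ as the wall. Restriction to $[y,x]$ commutes with projection, because a witness lies between the swapped values. So $\bar w$ undergoes the move given by those selected descents of $w$ that have both entries in $[y,x]$. By induction on time, it suffices to prove the following: *if $v$ is about to ring and $b\,v$ is a descent of $\bar w$, then $b$ and $v$ are adjacent in $w$.*

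Suppose not, and let $z$ be the smallest entry between them. If $z<y$, then $b\,z\,v$ is forbidden. So $z>x$. If $v$ has rung before, then $s(v)\le x$, and $z\,v\,s(v)$ is forbidden.

Otherwise $s(v)=\infty$, and hence $s(b)=\infty$. So $b$ has not rung before either; for $b=x$ this uses $F(x)\ge F(v)$. The inversion $(z,b)$ must therefore have been removed by a swap in $\pi$, with a witness $m$ satisfying $b<m<z$. Non-inversions persist, so there are two cases.

- If $m$ is upper, it is still to the left of $z$, and $m\,z\,v$ is forbidden.
- If $m$ is lower, it is still to the right of $b$. By the minimality of $z$, it is to the right of $v$, and $z\,v\,m$ is forbidden.

This proves the claim. Corollary 9, applied to the clocks of $I$, now gives $\mathbb P(T_{\mathrm{Camb}_\gamma}\le\tau)\le Ce^{-cu/\tau}$. Hence $\mathcal E(\mathrm{Camb}_\gamma)\ge cu$. ∎
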